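\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\E}{\operatorname{\bf E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Hamilton cycles through a perfect matching in the\\ random graph process: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a perfect matching $M_0$ of $K_n$ and run the random graph process. Espig, Frieze and Krivelevich proved that w.h.p.\ the random edges extend $M_0$ to a Hamilton cycle as soon as they cover every vertex. We give a short proof of this theorem. It starts from a second perfect matching $M_1$ and merges all the cycles of $M_0\cup M_1$ in one step, using a long cycle in a sparse auxiliary graph and McDiarmid's coupling. The only result on random graphs that we quote without proof is the Erd\H{o}s--R\'enyi theorem on perfect matchings. We then deduce the hitting time for zebraic Hamilton cycles.
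\end{abstract}

\section{Introduction}
This paper concerns Hamilton cycles in which every second edge is prescribed. Let $n$ be even and fix a perfect matching $M_0$ of $K_n$. List the edges of $K_n$ in a uniformly random order, and let $G_m$ be the graph on $[n]$ formed by the first $m$ of them. Call a perfect matching $M$ a \emph{completion} of $M_0$ if $M_0\cup M$ is a Hamilton cycle. Thus $G_m\cup M_0$ has a Hamilton cycle through all of $M_0$ exactly when $G_m$ contains a completion. Let
$$\tau_1=\min\{m:G_m\text{ has no isolated vertex}\},\qquad
\tau_H=\min\{m:G_m\text{ contains a completion of }M_0\}.$$
We always have $\tau_H\geq\tau_1$. The main theorem of Espig, Frieze and Krivelevich \cite{EFK} says that equality holds with high probability (w.h.p.), that is, with probability tending to one.

\begin{theorem}\label{th1}
W.h.p.\ $\tau_H=\tau_1$. The same is true for the process that uses only the edges of $K_n\setminus M_0$.
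\end{theorem}

Their motivation was a coloring problem. Give each edge of the process one of the colors black and white, independently and uniformly. A cycle is \emph{zebraic} if its colors alternate. Let $\tau_{1,1}$ be the first time at which every vertex meets both colors, and let $\tau_{ZH}$ be the first time at which there is a zebraic Hamilton cycle. The following is also from \cite{EFK}.

\begin{corollary}\label{cor1}
W.h.p.\ $\tau_{ZH}=\tau_{1,1}$.
\end{corollary}

The proof in \cite{EFK} uses expansion to find a second perfect matching $M_1$. It removes the short cycles of $M_0\cup M_1$ one at a time, by growing trees of rotations from both ends of a path, and it joins the long cycles by a second moment calculation. Anastos and Frieze \cite{AF} extended Corollary \ref{cor1} to all color patterns of bounded period. They merge cycles by a reduction to the double rotation argument of Frieze \cite{F} for random digraphs. Recently Glock, Lichev and Sgueglia \cite{GLS} found the hitting time for $k$ perfect matchings, none of them prescribed, every two of which form a Hamilton cycle. They too merge cycles one at a time, analyzing the rotations by branching processes.

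The proof given here makes no search through rotations. We observe that \emph{any} cyclic sequence of distinct $M_1$-edges that meets every cycle of $M_0\cup M_1$ yields a Hamilton cycle, provided that consecutive edges are linked at suitable endpoints. A coupling inequality shows that having to use these particular endpoints costs nothing. So all we need is an almost spanning cycle in an ordinary random graph whose vertices are edges of $M_1$. This takes only $O(n)$ spare random edges. With so few edges set aside, we can obtain $M_1$ from the theorem of Erd\H{o}s and R\'enyi \cite{ER} by a short count. We need no expansion estimates and no bounds on the number or lengths of the cycles of $M_0\cup M_1$, and the proof of Theorem \ref{th1} has no second moment calculation.

Several ingredients are borrowed. As in \cite{EFK}, we find $M_1$ in an early graph of the process together with later edges at its deficient vertices, and we exploit the symmetry of this choice. The rotations in Lemma \ref{lemlink} are those of P\'osa \cite{Posa}, in the alternating form used in \cite{EFK,GLS}. The coupling is due to McDiarmid \cite{McD}; see Ferber \cite{Fer}, Montgomery \cite{Mon} and Christoph, Martinsson and Milojevi\'c \cite{CMM} for other applications of it to Hamilton cycles. Almost spanning paths in sparse random graphs go back to Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and Fernandez de la Vega \cite{FV}, and we use the depth first search argument of Ben-Eliezer, Krivelevich and Sudakov \cite{BKS}. Our contribution is the reduction to a single long cycle, together with the counting argument for $M_1$.

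Theorem \ref{th1} and Corollary \ref{cor1} are proved in Section \ref{secproof}. We do not treat the further results of \cite{EFK} on zebraic connectivity, more colors or digraphs.

\section{Notation}
Logarithms are natural, and $n$ is even and sufficiently large. We identify a graph on $[n]$ with its edge set. For a matching $M$ we write $M_0+M$ for the multigraph union, in which a common edge gives a cycle of length two. If $M$ is perfect then $M_0+M$ consists of disjoint cycles covering $[n]$.

We generate the process by giving the edges $e$ of $K_n$ independent labels $U_e$, uniform on $[0,1]$, and listing them by increasing label. The graph $G(t)=\{e:U_e\leq t\}$ is then distributed as $G_{n,t}$.

Fix a constant $0<\e<1/20$, which will tend to zero at the end of the proof, and let
$$c=\e^{-2},\qquad p=\frac{\log n-2c}{n},\qquad q=\frac cn.$$

\section{Probabilistic Tools}
{\bf The Erd\H{o}s--R\'enyi Theorem:} If $a$ is a real constant and $t=(\log n+a)/n$, then as $n\to\infty$ through even values,
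\begin{equation}\label{ER}
\lim\Pr(G_{n,t}\text{ has a perfect matching})=\lim\Pr(G_{n,t}\text{ has no isolated vertex})=e^{-e^{-a}}.
\end{equation}
See \cite{ER} or \cite[Chapters 3 and 6]{FK}. In particular, the probability that $G_{n,t}$ has neither an isolated vertex nor a perfect matching is $o(1)$.

\medskip
The next two lemmas are also known, but we include their proofs. The first is McDiarmid's coupling inequality.

\begin{lemma}\label{lemmcd}
Let $J$ be a finite set, let $Y_j$, $j\in J$, be disjoint finite sets, and let $\cQ$ be a family of subsets of $J$. For each $Q\in\cQ$ let $\widehat Q$ consist of one element of $Y_j$ for each $j\in Q$. Let $A$ contain each element of $J$ independently with probability $q$, and let $R$ contain each element of $\bigcup_jY_j$ independently with probability at least $q$. Then
$$\Pr(\exists\,Q\in\cQ:\widehat Q\subseteq R)\geq\Pr(\exists\,Q\in\cQ:Q\subseteq A).$$
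\end{lemma}
\begin{proof}
Take $A$ and $R$ to be independent. For $T\subseteq J$ let $\cE_T$ be the event that some $Q\in\cQ$ passes the following test at every $j\in Q$: if $j\notin T$ we require $j\in A$, and if $j\in T$ we require $\widehat Q\cap Y_j\subseteq R$. We want $\Pr(\cE_J)\geq\Pr(\cE_\emptyset)$, so it is enough to show that $\Pr(\cE_{T\cup\{j\}})\geq\Pr(\cE_T)$ for $j\notin T$.

Condition on $A\setminus\{j\}$ and $R\setminus Y_j$, and consider the sets $Q$ that pass at all their elements other than $j$. If there are none, both events fail. If one of them does not contain $j$, both events hold. Otherwise $\cE_T$ has conditional probability $q$, and $\cE_{T\cup\{j\}}$ has conditional probability at least $q$.
\end{proof}

\begin{lemma}\label{lemlong}
If $n/3\leq m\leq n/2$, then with probability at least $1-(2/e)^n$ the graph $G_{m,q}$ has a cycle that misses at most $4\e n$ vertices.
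\end{lemma}
\begin{proof}
Let $k=\lceil\e n\rceil$. The probability that some two disjoint $k$-sets have no edge between them is at most $4^me^{-qk^2}\leq(2/e)^n$. Suppose that there are no such sets, and run depth first search. Let $S$ be the set of finished vertices and $T$ the set of unvisited vertices. At all times there is no edge between $S$ and $T$, and the remaining vertices (the stack) form a path. Each step decreases $|T|-|S|$ by one, so at some moment $|S|=|T|$. Both sets then have size at most $k-1$, and so the path has at least $m-2(k-1)>2k$ vertices. An edge between its first $k$ and its last $k$ vertices gives a cycle missing at most $4(k-1)\leq4\e n$ vertices.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{secproof}
\subsection{Outline of proof}
We work with the process on all of $K_n$. The other version follows at once, as explained in Remark \ref{disjoint}.
\begin{description}
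\item[(a)] We add to $G(p)$ the first edge at each of its isolated vertices, and find a perfect matching $M_1$ in the resulting graph.
\item[(b)] We take an auxiliary random graph, with edge probability $q$, whose vertices are edges of $M_1$. By symmetry, a longest cycle in it is likely to visit every cycle of $M_0+M_1$.
\item[(c)] Each such auxiliary cycle specifies a set of edges that turns $M_1$ into a completion of $M_0$. By Lemma \ref{lemmcd}, $G(p+q)$ is likely to contain one of these sets.
\end{description}

\subsection{Phase 1: Finding a perfect matching}
Let $I$ be the set of isolated vertices of $G(p)$. For $v\in I$ let $\{v,f(v)\}$ be the edge at $v$ with the smallest label. Let $\Psi$ be obtained by adding these edges to $G(p)$, so that $\Psi$ has no isolated vertex.

\begin{lemma}\label{lempm}
W.h.p.\ $|I|\leq\log n$ and $\Psi$ has a perfect matching.
\end{lemma}
\begin{proof}
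Write $L(K)$ for the set of vertices of degree one in a graph $K$. A vertex of $L(\Psi)$ has degree at most one in $G(p)$. So for some constant $C=C(\e)$,
$$\E|I|=n(1-p)^{n-1}\leq C,\qquad \E|L(\Psi)|\leq n(1-p)^{n-1}+n^2p(1-p)^{n-2}\leq Cnp.$$
Let $\cE$ be the event that $|I|\leq\log n$ and $f(I)\cap I=\emptyset$. Given $G(p)$, each $f(v)$ is uniform on $[n]\setminus\{v\}$. Hence $\cE$ fails with probability at most $C/\log n+(\log n)^2/(n-1)=o(1)$.

For every graph $K$ on $[n]$ we have
\begin{equation}\label{count}
\Pr(\cE\text{ and }\Psi=K)\leq\sum_{S\subseteq L(K)}\frac{\Pr(G(p)=K)}{p^{|S|}}\left(\frac2n\right)^{|S|}
=\left(1+\frac2{np}\right)^{|L(K)|}\Pr(G(p)=K).
\end{equation}
{\bf Explanation of \eqref{count}:} If $\cE$ holds and $\Psi=K$, then $I$ is some subset $S$ of $L(K)$, and $K$ and $S$ determine both $G(p)$ and $f$. The graph $G(p)$ must be $K$ with the $|S|$ edges at $S$ deleted, which has probability at most $p^{-|S|}\Pr(G(p)=K)$. Given this graph, all maps $S\to[n]\setminus S$ are equally likely to be $f$, because we may permute the labels of the edges from $v$ to $[n]\setminus S$ separately for each $v\in S$. As $|S|\leq\log n$ on $\cE$, the required map has probability at most $(n-|S|)^{-|S|}\leq(2/n)^{|S|}$.

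\medskip
Now fix $b>0$, and sum \eqref{count} over the graphs $K$ with $|L(K)|\leq bnp$ that have neither an isolated vertex nor a perfect matching. By \eqref{ER} the sum is at most $e^{2b}\cdot o(1)=o(1)$. By the Markov inequality, $\Pr(|L(\Psi)|>bnp)\leq C/b$. So the probability that $\Psi$ has no perfect matching is at most $C/b+o(1)$, and $b$ is arbitrary.
\end{proof}

We say that Phase 1 \emph{succeeds} if the conclusion of Lemma \ref{lempm} holds. In that case we let $M_1$ be a uniformly random perfect matching of $\Psi$.

\subsection{Phase 2: Finding an auxiliary cycle}
Let $M^*$ be the set of edges of $M_1$ that do not meet $I$, so that $|M^*|\geq n/2-\log n$. Let $A$ be a random graph with \emph{vertex} set $M^*$, in which each pair is joined independently with probability $q$. We generate $A$ with new random choices; it is not part of the process.

A cycle $Q=(e_1,\ldots,e_\ell)$, $\ell\geq3$, of the complete graph on $M^*$ is \emph{good} if every cycle of $M_0+M_1$ contains at least one of $e_1,\ldots,e_\ell$.

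\begin{lemma}\label{lemgood}
With probability at least $1-10\e-o(1)$, Phase 1 succeeds and $A$ contains a good cycle.
\end{lemma}
\begin{proof}
Choose $Q$ uniformly from the longest cycles of $A$, and let $M_2$ be the set of edges of $M_1$ that are not vertices of $Q$. By Lemmas \ref{lemlong} and \ref{lempm}, w.h.p.\ $M_2$ is defined and $|M_2|\leq4\e n+\log n\leq5\e n$. The cycle $Q$ is good exactly when $M_0+M_2$ has no cycle.

The construction of $M_2$ makes no reference to $M_0$, and its distribution is invariant under permutations of $[n]$. So, conditional only on $M_2$ being defined and having $j\leq5\e n$ edges, it is a uniformly random matching of size $j$. Generate such a matching one edge at a time. If the first $i$ edges create no cycle with $M_0$, then together with $M_0$ they form $n/2-i$ paths, whose ends are the $n-2i$ vertices not yet matched. The next edge closes one of these paths with probability $(n/2-i)/\binom{n-2i}2=1/(n-2i-1)$. The probability that $M_0+M_2$ has a cycle is therefore at most
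\[\sum_{i=0}^{j-1}\frac1{n-2i-1}\leq\frac j{n-2j}\leq10\e.\qedhere\]
\end{proof}

\subsection{Phase 3: Merging all the cycles}
The next lemma is deterministic.

\begin{lemma}\label{lemlink}
Let $Q=(e_1,\ldots,e_\ell)$ be a good cycle. The ends of each $e_i$ can be named $x_i,y_i$ in such a way that, with
$$\widehat Q=\{y_1x_2,\ y_2x_3,\ \ldots,\ y_{\ell-1}x_\ell,\ y_\ell x_1\},$$
the perfect matching $(M_1\setminus\{e_1,\ldots,e_\ell\})\cup\widehat Q$ is a completion of $M_0$.
\end{lemma}
\begin{proof}
Start with $M_0+M_1$. In step 1, name the ends of $e_1$ arbitrarily and delete the $M_1$-edge $e_1$. In step $i\geq2$ we will name the ends of $e_i$, delete the $M_1$-edge $e_i$ and insert $y_{i-1}x_i$. We maintain the following property: after step $i$, the components are a path $P_i$ from $x_1$ to $y_i$ and those cycles of $M_0+M_1$ that contain none of $e_1,\ldots,e_i$. This holds for $i=1$. For $i\geq2$ there are two cases.
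\begin{description}
\item[(i)] If $e_i$ lies on one of the remaining cycles, name its ends arbitrarily. Then $P_i$ follows $P_{i-1}$, crosses $y_{i-1}x_i$, and goes around that cycle to $y_i$.
\item[(ii)] If $e_i$ lies on $P_{i-1}$, let $x_i$ be its end nearer to $x_1$. Then $P_i$ follows $P_{i-1}$ from $x_1$ to $x_i$, crosses $x_iy_{i-1}$, and follows $P_{i-1}$ backwards to $y_i$.
\end{description}
Since $Q$ is good, no cycles remain after step $\ell$. So $P_\ell$ is a Hamilton path containing $M_0$, and $y_\ell x_1$ closes it.
\end{proof}

We can now finish the proof of Theorem \ref{th1}. Suppose that Phase 1 succeeds. Let $\cF$ denote the information consisting of $G(p)$, the labels of all edges that meet $I$, and $M_1$. This determines $M^*$ and the good cycles. Fix a set $\widehat Q$ as in Lemma \ref{lemlink} for each good cycle $Q$. Given $\cF$, the labels of the edges that avoid $I$ are independent, and each is either known to be at most $p$ or is uniform on $(p,1]$. So these edges lie in $G(p+q)$ independently, each with probability at least $q$.

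Let $J$ be the edge set of the complete graph on $M^*$. For $j=\{e,e'\}\in J$ let $Y_j$ consist of the four edges of $K_n$ between $e$ and $e'$. These sets are disjoint, and $\widehat Q$ consists of one element of $Y_j$ for each edge $j$ of $Q$. This element may depend on the whole of $Q$, which Lemma \ref{lemmcd} allows. Lemmas \ref{lemmcd} and \ref{lemlink} therefore give
$$\Pr\big(M_1\cup G(p+q)\text{ contains a completion of }M_0\mid\cF\big)\geq\Pr(A\text{ contains a good cycle}\mid\cF).$$
Averaging over $\cF$ and applying Lemma \ref{lemgood}, we see that $\Psi\cup G(p+q)$ contains a completion of $M_0$ with probability at least $1-10\e-o(1)$.

By \eqref{ER}, $G(p+q)$ has an isolated vertex with probability $1-e^{-e^c}+o(1)$. When it does, $G(p+q)\subseteq G_{\tau_1}$. Then $\Psi\subseteq G_{\tau_1}$ as well, since $G_{\tau_1}$ contains the first edge at every vertex. Thus
$$\limsup_{n\to\infty}\Pr(\tau_H\neq\tau_1)\leq10\e+e^{-e^c}.$$
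As $c=\e^{-2}$, letting $\e\to0$ proves the first statement of the theorem.

\begin{remark}\label{disjoint}
For the second statement, generate the process on $K_n\setminus M_0$ by running the full process and skipping the edges of $M_0$. By the time the edges kept cover every vertex, the full process has reached $\tau_1$, so the edges kept include $G_{\tau_1}\setminus M_0$. A completion of $M_0$ is disjoint from $M_0$, and so by the first statement this graph contains one w.h.p. This completes the proof of Theorem \ref{th1}.\qed
\end{remark}

\subsection{Proof of Corollary \ref{cor1}}
As in \cite{EFK}, we take $M_0$ to be a black perfect matching and apply Theorem \ref{th1} to the white edges. The point to check is that the white edges have to avoid all the black edges, and not only those of $M_0$.

Let the edge $e$ arrive at time $\min\{U_e,1-U_e\}$, and color it white if $U_e<1/2$ and black otherwise. This generates the colored process, and each color on its own is an initial segment of a random graph process. Let $B$ and $W$ be the black and white graphs at time $\rho=2\log n/n$. Since $B$ is distributed as $G_{n,\rho}$, a union bound shows that w.h.p.\ all its degrees lie between 1 and $D=\log^2n$. By Theorem \ref{th1}, w.h.p.\ the black graph has a perfect matching at the moment it loses its last isolated vertex. Assume that these events occur, choose such a matching $M_0$ uniformly at random, and condition on $M_0$.

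By the \emph{white history} we mean $W$ together with the arrival times of its edges. Let $\cB$ be the event that $W$ has an isolated vertex, or that the white graph contains no completion of $M_0$ at the moment it loses its last isolated vertex. If $\cB$ does not occur then there is a zebraic Hamilton cycle at time $\tau_{1,1}$. Since $\tau_{ZH}\geq\tau_{1,1}$ always, it suffices to show that $\Pr(\cB)=o(1)$.

Given $B$ and $M_0$, the labels of the edges outside $B$ are independent and uniform on $[0,1-\rho]$. Each such edge lies in $W$ with probability $r=\rho/(1-\rho)$. Let $\mu$ be the distribution that the white history would have if $B$ were just $M_0$. The second statement of Theorem \ref{th1} gives
$$\mu(\cB)\leq n(1-r)^{n-2}+o(1)=o(1).$$
For general $B$, the white history has distribution $\mu$ conditioned on $W\cap B=\emptyset$. Its density with respect to $\mu$ is
$$Z_B=(1-r)^{-|B\setminus M_0|}\,\mathbf 1_{\{W\cap B=\emptyset\}}.$$
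The distribution of $B$ given $M_0$ is invariant under the permutations of $[n]$ that preserve $M_0$. Let $\sigma$ be a uniformly random such permutation. It is then enough to fix $B\supseteq M_0$ of maximum degree at most $D$, and to bound the probability of $\cB$ under the density $Z=\E_\sigma Z_{\sigma B}$, uniformly in $B$. With $X=|(B\cap\sigma B)\setminus M_0|$ we have
\begin{equation}\label{dens}
\E_\mu Z^2=\E_\sigma(1-r)^{-X}\leq\prod_{j=1}^{n/2}\left(1+\frac{D^2}j\left((1-r)^{-2D}-1\right)\right)=e^{O(rD^3\log n)}=1+o(1).
\end{equation}
{\bf Explanation of \eqref{dens}:} The first equality follows from $\E_\mu(Z_BZ_{B'})=(1-r)^{-|(B\cap B')\setminus M_0|}$. For the inequality, reveal $\sigma$ on one edge of $M_0$ at a time. The step taken when $j$ edges remain determines the images of at most $2D$ further edges of $B\setminus M_0$. For each of these, the image of one end is already known and the image of the other is uniform over $2j$ vertices, so the edge lands in $B$ with probability at most $D/(2j)$. Thus, whatever happened earlier, this step contributes to $X$ with probability at most $D^2/j$, and it contributes at most $2D$.

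\medskip
By \eqref{dens} and the Cauchy--Schwarz inequality,
$$\E_\mu(Z\mathbf 1_{\cB})\leq\big(\mu(\cB)\,\E_\mu Z^2\big)^{1/2}=o(1),$$
as required.\qed

\end{document}
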